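\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hv}{h^\vee}
\newcommand{\eps}{\varepsilon}
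\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cohomology of Current Algebras on Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and let $A$ be the coordinate ring of a reduced affine curve. When the curve is smooth, the current algebra $\g[A]=\g\otimes A$ has the cohomology of the corresponding gauge group. We ask for which local complete intersection curves $\g[A]$ still has the Betti numbers of the gauge group of a smoothing. For $\g\neq\fsl_2,\fsl_3$ we prove that these are exactly the nodal curves, and for $\g=\fsl_2$ that they are exactly the curves with at worst double points. For $\g=\fsl_3$ we decide every singularity except the ordinary cusp. In each case of failure, the relative cohomology is nonzero in infinitely many odd degrees.
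\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\g$ be a finite-dimensional complex simple Lie algebra with exponents $m_1,\dots,m_\ell$ and simply connected group $G$. For a commutative $\C$-algebra $A$, put $\g[A]=\g\otimes A$. Boe, Drupieski, Macedo and Nakano \cite{BDMN} asked for a description of the extension groups between finite-dimensional simple $\g[A]$-modules, and studied them in degrees one and two. Singular curves enter their work even when $A=\C[t]$: their calculations for the ideal $I=\langle (t-a_1)(t-a_2)\rangle$ go through the nodal curve $\Spec(\C\oplus I)$.

Suppose that $X=\Spec A$ is a connected reduced affine curve. Then $\h^\bullet(\g[A])\cong\h^\bullet(\g)\otimes\h^\bullet(\g[A],\g)$, so the Betti numbers of $\g[A]$ are recorded by the first of the two series
\[
P_X(s)=\sum_{n\geq0}\dim\h^n(\g[A],\g)\,s^n,\qquad P(s)=\prod_{i=1}^{\ell}\frac1{1-s^{2m_i}}.
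\]
For smooth $X$, Teleman \cite{T98} proved that $\h^\bullet(\g[A])$ is the cohomology of the gauge group $C^\infty(X,G)$. Thus $P_X=P^{b_1(X)}$, as predicted by a conjecture of Feigin and Loday \cite[Chapter 10]{Loday}, \cite[\S3]{T03}. As a statement about rings, that conjecture is already false for $\fsl_2$ and a node. Teleman pointed out, however, that in this example the degeneration changes only the product and leaves the Betti numbers alone \cite[\S3]{T03}. In dimension zero, constancy of the Betti numbers is the content of the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT}: those of $\g\otimes\C[t]/\langle f\rangle$ do not change when roots of $f$ collide. The corresponding problem in dimension one is the following:
\begin{equation}\label{question}
\text{For which singular curves $X$ does $\g[A]$ have the same Betti numbers as for a smoothing?}
\end{equation}

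We consider local complete intersections. These are smoothable, and a smoothing has first Betti number $b=b_1(X)+\sum_x\mu_x$, where $\mu_x$ is the Milnor number at $x$. A \emph{double point} is a singularity $y^2=x^{\mu+1}$. The cases $\mu=1,2,3$ are the node, the (ordinary) cusp and the tacnode.

\begin{theorem}\label{thm:main}
Let $X=\Spec A$ be a connected reduced affine curve that is a local complete intersection. Then $P_X\geq P^{\,b}$ coefficientwise.
\begin{itemize}
\item[(a)] If $\g\neq\fsl_2,\fsl_3$, then $P_X=P^{\,b}$ if and only if every singular point of $X$ is a node.
\item[(b)] If $\g=\fsl_2$, then $P_X=P^{\,b}$ if and only if every singular point of $X$ is a double point.
\item[(c)] If $\g=\fsl_3$, then $P_X=P^{\,b}$ if every singular point is a node, and $P_X\neq P^{\,b}$ if some singular point is neither a node nor a cusp.
\end{itemize}
In each of these cases of inequality, $\h^n(\g[A],\g)\neq0$ for infinitely many odd $n$.
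\end{theorem}

This answers \eqref{question} for local complete intersections apart from one local case, $\fsl_3$ at the cusp, which we have not been able to settle. Applied to $A=\C\oplus I$, the theorem shows that the cohomology studied in \cite{BDMN} jumps when the two evaluation points collide.

\begin{corollary}
Let $I=\langle (t-a_1)(t-a_2)\rangle\unlhd\C[t]$. If $a_1\neq a_2$, then $\h^\bullet(\g\otimes I)^{\g}$ has Poincar\'e series $P(s)^2$. If $a_1=a_2$ and $\g\neq\fsl_2,\fsl_3$, then it is nonzero in infinitely many odd degrees.
\end{corollary}

The closest earlier results concern $\fsl_2$. Weinstein \cite{Wei} computed the cohomology of $\fsl_2\otimes t^k\C[t]$, and Khan \cite{Khan} recently computed that of $\fsl_2\otimes\C[x,y]/\langle y^2\rangle$. We deduce the equality in (b) from Khan's theorem, and the equality for nodes from the theorems of Garland--Lepowsky \cite{GL} and Teleman.

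The main new point is the failure of equality in all the other cases. We prove it without exhibiting a cocycle. If the Betti numbers of a graded singularity did not jump, its homology would form a graded vector bundle over the versal deformation space. The nodal fibers determine the degree of this bundle, and hence the average weight of each homology group. Jensen's inequality then bounds the graded Euler characteristic from below. That Euler characteristic can also be estimated directly, as an integral over the compact group, and it turns out to be too small.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation, recalls the results for smooth curves, and proves the finiteness needed to work in families. In Section \ref{sec:local} the extension groups between simple modules on any reduced curve are reduced to the local rings of the curve (Theorem \ref{thm:local}). Section \ref{sec:double} treats nodes and double points. The average weight is computed in Section \ref{sec:weights}. In Section \ref{sec:euler} it is compared with the Euler characteristic, and Theorem \ref{thm:main} is proved. One numerical inequality for root systems is verified in Appendix \ref{appendix}.

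\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Coefficients are trivial unless they are displayed. Chains and cochains of a Lie algebra over a ring $R$ are taken over $R$. For a graded Lie algebra, the internal degree of a chain is called its \emph{weight}.

Let $\fh\subset\g$ be a Cartan subalgebra. Normalize the invariant form so that long roots have square length $2$, and use it to identify $\fh$ with $\fh^*$. Let $\rho$ be the half sum of the positive roots, $\hv$ the dual Coxeter number, and $Q^\vee$ the coroot lattice. Put $\Pi=m_1\cdots m_\ell$, and let $v$ be the determinant of the Gram matrix of $Q^\vee$.

As in \cite{BDMN}, $V(\lambda)$ is the simple $\g$-module of highest weight $\lambda$. The finite-dimensional simple $\g[A]$-modules are the tensor products $\cV(\pi)$ of the evaluation modules $V(\pi(x))$, where $\pi$ is a finitely supported function from the closed points of $X$ to the dominant weights. If $\fm$ is a maximal ideal and $M$ is a finite-dimensional module, then by \cite[Theorem 3.1.1]{BDMN}
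\begin{equation}\label{eq:relative}
\h^\bullet(\g[A],M)\cong\h^\bullet(\g)\otimes\h^\bullet(\g[A],\g;M),\qquad \h^\bullet(\g[A],\g;M)\cong\h^\bullet(\g\otimes\fm,M)^{\g}.
\end{equation}

\subsection{Smooth curves}

Put $\g[t]^+=\g\otimes t\C[t]$. Let $W^1$ be the set of minimal length coset representatives for the Weyl group in the affine Weyl group, and write $|w|$ for length. The Garland--Lepowsky theorem \cite{GL} states that
\begin{equation}\label{eq:GL}
\h_n(\g[t]^+)\cong\bigoplus_{w\in W^1,\ |w|=n}V(\lambda_w),
\end{equation}
where the $\lambda_w$ are pairwise distinct; see also \cite[\S\S3.3--3.4]{BDMN}. Let $d_w$ be the weight of the summand $V(\lambda_w)$. The cosets are indexed by the translations $\nu\in Q^\vee$, and
\begin{equation}\label{eq:lattice}
d_w=\tfrac12\hv|\nu|^2+O(|\nu|),\qquad |w|=\|\nu\|+O(1),\qquad\text{where }\ \|\nu\|=\textstyle\sum_{\alpha>0}|(\alpha,\nu)|.
\end{equation}
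Bott's formula \cite{Bott} reads $\sum_{w\in W^1}s^{2|w|}=P(s)$.

Let $p_1,\dots,p_\ell$ be basic invariant polynomials on $\g$, with $\deg p_i=m_i+1$. Define cochains on $\g[A]$, with values in $A$ and in $\Omega^1_A$ respectively, by
\begin{align*}
\beta_i&=\Alt p_i\bigl(u_0,[u_1,u_2],\dots,[u_{2m_i-1},u_{2m_i}]\bigr),\\
\omega_i&=\Alt p_i\bigl(u_0,[u_1,u_2],\dots,[u_{2m_i-3},u_{2m_i-2}],du_{2m_i-1}\bigr).
\end{align*}
After rescaling, $\beta_i\circ\partial=0$ and $\omega_i\circ\partial=d\beta_i$ \cite[Proposition 2.3]{T03}. These identities are natural in $A$, so they hold for all commutative algebras, over any base. If $X$ is smooth and connected, $\beta_i$ takes cycles to constants, so its composite with a functional $A\to\C$ sending $1$ to $1$ has a class that does not depend on the functional.

\begin{theorem}[\cite{T98}, {\cite[\S3]{T03}}]\label{thm:teleman}
If $X$ is a smooth connected affine curve, then $\h^\bullet(\g[A])$ is the free graded-commutative algebra on the classes of the $\beta_i$ and the $\int_\gamma\omega_i$, where $\gamma$ runs over a basis of $\h_1(X,\C)$.
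\end{theorem}

\subsection{Finiteness and semicontinuity}\label{ss:families}

\begin{lemma}\label{lem:laplace}
For $k\geq1$ and $n\geq0$, the space $\h_n(\g\otimes t^k\C[t])$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $\fa=\g\otimes t^k\C[t]$. Give $\g[t]^+$ the Hermitian metric in which the $\g\otimes t^i$ are orthogonal copies of $\g$, with the metric defined by a compact form. By Garland's formula \cite{Gar}, the Laplacian $\partial\partial^*+\partial^*\partial$ of $\g[t]^+$ acts on the $V(\lambda)$-isotypic chains of weight $j$ by a fixed positive multiple of $2\hv j-(\lambda,\lambda+2\rho)$. Only finitely many $\lambda$ occur in $\Lambda^n(\g[t]^+)$. So there are constants $c,c'>0$ with $|\partial^*z|^2\geq(cj-c')|z|^2$ for every $n$-cycle $z$ of weight $j$.

The operator $\partial^*$ is the derivation extending the cobracket $\delta$. On $\fa$ write $\delta=\delta'+\delta''$, where $\delta'$ is the cobracket of $\fa$ and $\delta''$ consists of the terms having a factor of weight less than $k$. The norm of $\delta''$ on $\g\otimes t^i$ is bounded independently of $i$. If $z\in\Lambda^n\fa$ is harmonic for $\fa$, then $\delta'$ contributes nothing to $\partial^*z$, and so $|\partial^*z|\leq c''|z|$ with $c''$ independent of $j$. Hence the weights of $\h_n(\fa)$ are bounded.
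\end{proof}

\begin{lemma}\label{lem:finite}
Let $R$ be a Noetherian $\C$-algebra and $\cA$ a commutative $R$-algebra, possibly without unit. Suppose $\cA$ has an exhaustive algebra filtration $F_0\subset F_1\subset\cdots$ with finite free graded pieces, and that for some $k\geq1$ the part of $\gr\cA$ in degrees $\geq k$ is isomorphic to $R\otimes(t^k\C[t])^{\oplus r}$. Then each $\h_n(\g[\cA])$ is finitely generated over $R$. If $\cA$ is unital and $F_0=R$, then so is each $\h_n(\g[\cA],\g[R])$.
\end{lemma}

\begin{proof}
The spectral sequence of the filtration reduces us to $\cA=\gr\cA$. Apply Lemma \ref{lem:laplace}, the K\"unneth formula and the Hochschild--Serre spectral sequence for the ideal $\g\otimes\cA_{\geq k}$. The relative homology is $\h_n(\g\otimes\cA_{>0})_{\g}$, and the same argument applies to it.
\end{proof}

The lemma applies to any ideal of finite codimension in the ring of a smooth affine curve, filtered by pole order. It also applies, locally on the base, to a flat projective family of connected reduced curves from which an ample sum $D$ of disjoint sections through the smooth locus has been removed. In that case take $k\gg0$, let $F_j=\h^0(\cO(jD))$ for $j\geq k-1$, and let $F_j=R$ for $j<k-1$.

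In the situation of Lemma \ref{lem:finite}, the absolute and relative chain complexes are homotopy equivalent to complexes of finite projective $R$-modules. The Betti numbers of the fibers are therefore upper semicontinuous. If $R$ is a local domain, or a positively graded domain over which $\cA$ is graded, we may choose a \emph{minimal} complex, whose ranks are the Betti numbers of the special fiber. Then
\begin{equation}\label{eq:excess}
P_{\mathrm{special}}(s)-P_{\mathrm{generic}}(s)=(1+s)Q(s),
\end{equation}
where the coefficients of $Q$ are the ranks of the differentials of the minimal complex. If the two Betti numbers agree in degree $n$, both adjacent differentials vanish. The homology and cohomology in degree $n$ are then free, dual to each other, and compatible with base change.

\section{Reduction to the local rings}\label{sec:local}

\subsection{}

Let $X=\Spec A$ be a connected reduced affine curve with normalization $\wt X=\Spec\wt A$. Let $E\subset X$ be a nonempty finite set containing the singular points. Let $\wt E\subset\wt X$ be its preimage and $J\subset\wt A$ the ideal of $\wt E$. Then $J^n\subset A$ for $n\gg0$. The $J$-adic completion of $\wt A$ is $\cO=\C[[t]]^{\wt E}$, and we put
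\[
\cN^\bullet=\varinjlim_n\h^\bullet(\g\otimes J^n).
\]
The following lemma uses the triviality of integrable modules of level zero, as in \cite[Remark 5.4]{T03}.

\begin{lemma}\label{lem:trivial}
The Lie algebra $\g[\cO]$ acts trivially on $\cN^\bullet$.
\end{lemma}

\begin{proof}
A $\g$-valued function on $\wt X$ with poles of order at most $p$ on $\wt E$ takes cochains on $\g\otimes J^n$ to cochains on $\g\otimes J^{n+p}$. These operators define an action on $\cN^\bullet$. A class coming from $\h^\bullet(\g\otimes J^n)$ is killed by $\g\otimes J^n$, so the action extends by continuity to $\g\otimes\cO[t^{-1}]$.

Fix $\nu\in Q^\vee$. For $n\gg0$, the subalgebras
\[
\fa_n=(\fh\otimes J^n)\oplus\bigoplus_\alpha\g_\alpha\otimes J^{\,n+(\alpha,\nu)}
\]
are cofinal with the $\g\otimes J^n$. Each contains some $\g\otimes J^{n'}$ as an ideal of finite codimension, so it has finite-dimensional cohomology in each degree by Lemma \ref{lem:finite}. They are normalized by $\fa_0$. Hence the completion of $\fa_0$ acts locally finitely on $\cN^\bullet$. It follows that $\fh$ is diagonalizable, and that every $\fsl_2$-triple $(e_\alpha t^{2j},h_\alpha,e_{-\alpha}t^{-2j})$ acts locally finitely.

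An $\fh$-eigenvector with eigenvalue $\lambda$ is killed by $e_\alpha t^{2j}$ for large $j$, so $\lambda(h_\alpha)\geq0$. This holds for all roots, positive and negative, and thus $\lambda=0$. So $\fh$ acts by zero, and so does the ideal that it generates.
\end{proof}

\subsection{Extensions between simple modules}

Let $\wh A=\prod_{x\in E}\wh A_x$ be the completion of $A$ along $E$, and let $\wh\fm_x\subset\wh A_x$ be the maximal ideal. A subscript $c$ denotes continuous cochains or cohomology. Let $\cS(X,E)$ be the polynomial algebra on symbols $\omega_{i,\gamma}$ of degree $2m_i$, linear in $\gamma\in\h_1(X,E;\C)$, and define $\cS(X)$ in the same way from $\h_1(X,\C)$. For smooth $X$, the groups in the next theorem were determined in \cite{T98}.

\begin{theorem}\label{thm:local}
If $\pi$ and $\pi'$ are supported in $E$, then
\[
\Ext^\bullet_{\g[A]}(\cV(\pi),\cV(\pi'))\cong\h^\bullet(\g)\otimes\cS(X)\otimes\bigotimes_{x\in E}\Hom_\g\bigl(V(\pi(x)),\h_c^\bullet(\g\otimes\wh\fm_x)\otimes V(\pi'(x))\bigr).
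\]
If $E$ is a single point, then cup product gives an isomorphism $\cS(X)\otimes\h^\bullet_c(\g[\wh A])\to\h^\bullet(\g[A])$.
\end{theorem}

\begin{proof}
Put $M=\cV(\pi)^*\otimes\cV(\pi')$. Give $\cS(X,E)\otimes C^\bullet_c(\g[\wh A],M)$ the differential that extends the usual one by $\omega_{i,\gamma}\mapsto\beta_i(\partial\gamma)$. Sending $\omega_{i,\gamma}$ to $\int_\gamma\omega_i$ defines a map of complexes
\begin{equation}\label{eq:compare}
\cS(X,E)\otimes C_c^\bullet(\g[\wh A],M)\longrightarrow C^\bullet(\g[A],M).
\end{equation}
Filter the source by the degree in $C^\bullet_c$. For the target, take the direct limit over $n$ of the Hochschild--Serre spectral sequences of the ideals $\g\otimes J^n$. By Lemma \ref{lem:trivial}, the map on $E_2$-pages is
\[
1\otimes\iota:\ \h^\bullet_c(\g[\wh A],M)\otimes\cS(X,E)\longrightarrow\h_c^\bullet(\g[\wh A],M)\otimes\cN^\bullet .
\]
Since $\h_1(X,E)=\h_1(\wt X,\wt E)$, the map $\iota$ is the same for $X$ as for $\wt X$.

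By \eqref{eq:relative} and the K\"unneth formula, $\h_c^\bullet(\g[\wh A],M)$ is the exterior algebra on the $\beta_i(x)$, $x\in E$, tensored with the local factors in the statement. The generators $\omega_{i,\gamma}$ with $\partial\gamma\neq0$ contribute a Koszul complex that identifies $\beta_i(x)$ with $\beta_i(x')$. So the cohomology of the source of \eqref{eq:compare} is the right-hand side of the asserted formula.

For the components of $\wt X$ and $M=\C$, the local factors are trivial by \eqref{eq:GL}, and Theorem \ref{thm:teleman} says that \eqref{eq:compare} is a quasi-isomorphism. The comparison theorem for spectral sequences shows that $\iota$ is an isomorphism. Hence \eqref{eq:compare} is a quasi-isomorphism for $X$ and $M$.
\end{proof}

Let $P_x(s)$ be the Poincar\'e series of $\h^\bullet_c(\g\otimes\wh\fm_x)^\g$. Then
\begin{equation}\label{eq:product}
P_X=P^{\,b_1(X)}\prod_{x\ \mathrm{singular}}P_x .
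\end{equation}
In particular, if $A$ is positively graded with vertex $x$, then $P_X=P_x$. We then also write $P_A$ for this series.

\section{Nodes and double points}\label{sec:double}

\subsection{Nodes}

\begin{lemma}\label{lem:node}
Let $A=\C[x,y]/\langle xy\rangle$, with $x$ and $y$ of weight $1$. Then $\h_\bullet(\g[A],\g)$ has a basis indexed by $w\in W^1$, the element for $w$ having degree $2|w|$ and weight $2d_w$. In particular $P_A=P$.
\end{lemma}

\begin{proof}
Here $\g\otimes\fm=\g[x]^+\oplus\g[y]^+$. The Chevalley involution shows that each component of $\h_\bullet(\g[t]^+)$ of given degree and weight is a self-dual $\g$-module. Now apply \eqref{eq:GL}, Schur's lemma and Bott's formula.
\end{proof}

\subsection{Double points for \texorpdfstring{$\fsl_2$}{sl2}}

Let $\g=\fsl_2$. Write an element of $\g\otimes\C[x,y]/\langle y^2\rangle$ as $\mathsf c(x)+y\,\mathsf b(x)$, and view the Taylor coefficients of $\mathsf b$ and $\mathsf c$ as $\g$-valued $1$-cochains. Put
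\[
\mathsf X(z)=(\mathsf b(z),\mathsf c'(z)),\qquad \mathsf Y(z)=(\mathsf b(z),[\mathsf b(z),\mathsf b(z)]).
\]
Khan's theorem \cite[Theorem 1.1]{Khan} states that the graded dual of $\h_\bullet(\g\otimes\C[x,y]/\langle y^2\rangle,\g)$ is the graded-commutative algebra generated by the coefficients of $\mathsf X$ and $\mathsf Y$, with defining relations $\mathsf X^2=\mathsf X\mathsf Y=\mathsf X\mathsf Y'=\mathsf Y\mathsf Y'=0$. Dually, evaluating products of $k$ of these series at $z_1,\dots,z_k$ on cycles identifies the homology with
\begin{equation}\label{eq:khan}
\bigoplus_{k\geq0}\Delta^2\cdot\bigl(\C[z_1,\dots,z_k]\otimes\Lambda(\eta_1,\dots,\eta_k)\bigr)^{S_k},\qquad\Delta=\prod_{i<j}(z_i-z_j).
\end{equation}
Here $\eta_j$ marks a factor $\mathsf Y(z_j)$, and the homological degree is $2k$ plus the degree in the $\eta_j$.

\begin{proposition}\label{prop:double}
If $\g=\fsl_2$ and $A=\C[x,y]/\langle y^2-x^{\mu+1}\rangle$ with $\mu\geq1$, then $P_A=(1-s^2)^{-\mu}=P^\mu$.
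\end{proposition}

\begin{proof}
Filtering chains by their degree in $y$ gives a spectral sequence whose first page is \eqref{eq:khan}. The additional term in the cochain differential is the derivation that kills $\mathsf b$ and sends $\mathsf c(z)$ to a nonzero multiple of $z^{\mu+1}[\mathsf b(z),\mathsf b(z)]$. It kills $\mathsf Y$ and sends $\mathsf X$ to a nonzero multiple of $2z^{\mu+1}\mathsf Y'+3(\mu+1)z^\mu\mathsf Y$. After the substitution $\eta_j=z_j^\mu\zeta_j$, we therefore have, up to a nonzero scalar,
\[
d^1=\sum_{j=1}^k\Bigl(2z_j\frac{\partial}{\partial z_j}+\mu+3\Bigr)\frac{\partial}{\partial\zeta_j}.
\]
This operator does not change the monomials in the $z_j$.

Filter the elements $\Delta^2F$ by the lexicographically leading monomial $z^\nu$ of $F$, where $\nu_1\geq\dots\geq\nu_k\geq0$. The possible leading coefficients form the exterior algebra on the elements $\zeta_{(a)}=\sum_{\nu_j=a}\zeta_j$, where $a$ runs over the parts of $\nu$ with $a\geq\mu$. On this algebra $d^1$ induces the derivation sending $\zeta_{(a)}$ to the positive number $\sum_{\nu_j=a}(2a+4(k-j)+\mu+3)$. It is acyclic unless all parts of $\nu$ are less than $\mu$, in which case it is one-dimensional. Thus the second page vanishes in odd degrees and has dimension $\binom{\mu+k-1}{k}$ in degree $2k$, and the spectral sequence collapses.
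\end{proof}

\section{The average weight}\label{sec:weights}

\subsection{Three singularities}

Let $\g$ be arbitrary again. In this section and in Sections \ref{ss:lower}--\ref{ss:integral}, $A=\C[x,y]/\langle f\rangle$ is one of the graded algebras in Table \ref{table:three}. Its component of weight $j$ has dimension $r-1$ for $j=1$ and dimension $r$ for $j\geq2$.

\begin{table}[htb]
\begin{tabular}{clcccl}
$r$ & singularity & $f$ & weights of $x,y$ & $\mu$ & weights of $\Omega^1_A/dA$\\ \hline
$1$ & cusp & $y^2-x^3$ & $2,3$ & $2$ & $5,7$\\
$2$ & tacnode & $y^2-x^4$ & $1,2$ & $3$ & $3,4,5$\\
$3$ & ordinary triple point & $y^3-x^3$ & $1,1$ & $4$ & $2,3,3,4$\\ \hline
\end{tabular}
\smallskip
\caption{}\label{table:three}
\end{table}

The last column comes from the graded Poincar\'e lemma, by which $d$ identifies $\Omega_A^1/dA$ with $\Omega^2_A=(\C[x,y]/\langle f_x,f_y\rangle)\,dx\wedge dy$. In each case these weights add up to $12$.

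Let $\cA=R[x,y]/\langle f+\sum_j a_jg_j\rangle$ be the versal deformation. Here $g_1,\dots,g_\mu$ is a monomial basis of the Milnor algebra, and $R=\C[a_1,\dots,a_\mu]$ is positively graded. We use the following standard facts \cite{Loo}. The discriminant is irreducible of weight $\mu\deg f=12$. The smooth fibers are connected with $b_1=\mu$. A general singular fiber has one node and $b_1=\mu-1$, and over an arc transversal to the discriminant the family has local equation $xy=t$ at this node.

By \eqref{eq:excess} and Theorem \ref{thm:teleman}, $P_A\geq P^\mu$.

\subsection{}

Put $D(s)=\sum_{w\in W^1}d_ws^{2|w|}$. The \emph{total weight} of a graded vector space, or of a graded free module, is the sum of the weights of a homogeneous basis. Let $W_n$ be the total weight of $\h_n(\g[A],\g)$.

\begin{proposition}\label{prop:weight}
Suppose that $P_A-P^\mu$ is a polynomial. Then $W_n$ differs from the coefficient of $s^n$ in $12\,DP^{\mu-1}$ by $O(n^{\ell-1})$.
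\end{proposition}

\begin{proof}
Let $P_\g=\prod_i(1+s^{2m_i+1})$ be the Poincar\'e polynomial of $\g$. The series $P$ counts the monomials in $\ell$ variables of degrees $2m_i$. Let $F(s)$ count the same monomials, each with multiplicity equal to its number of factors.

The $R$-module $\cH=\Omega^1_{\cA/R}/d\cA$ has $\mu$ generators by the graded Nakayama lemma, and it has generic rank $\mu$. So it is free, of total weight $12$. For $\xi\in\cH^\vee$ we have cocycles $\omega_{i,\xi}=\xi\circ\omega_i$. We also regard the $\beta_i$ as $R$-valued cocycles, by means of a graded projection $\cA\to R$. Let $\cT^\bullet$ be the free graded-commutative $R$-algebra on the $\beta_i$ and the $\omega_{i,\xi}$, for $\xi$ in a basis of $\cH^\vee$, and let
\[
\Phi^n:\cT^n\longrightarrow\h^n(\g[\cA])
\]
be the resulting map. The total weights of the dual modules $(\cT^n)^\vee$ have generating function $12\,P_\g FP^{\mu-1}$.

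For large $n$, the hypothesis and Section \ref{ss:families} show that $\h^n(\g[\cA])$ is free and compatible with base change. By Theorem \ref{thm:teleman}, $\Phi^n$ is an isomorphism off the discriminant. Hence $\det\Phi^n$ is a constant times some power $e_n$ of the discriminant. The transpose of $\Phi^n$ preserves weights, so
\begin{equation}\label{eq:det}
\text{total weight of }\h_n(\g[A])=12e_n+\text{total weight of }(\cT^n)^\vee .
\end{equation}

To find $e_n$, first consider $\cB=\C[x,y]$ as an algebra over $\C[t]$, where $t=xy$ has weight $2$. Its fibers are the node and $\C^\times$, and they have the same Betti numbers by Lemma \ref{lem:node} and Theorem \ref{thm:teleman}. The module $\Omega^1_{\cB/\C[t]}/d\cB$ is free on $x\,dy$, of weight $2$. We obtain maps $\Phi^n_\cB$ as above. Comparing weights by Lemma \ref{lem:node}, we find that the orders of vanishing of $\det\Phi^n_\cB$ at $t=0$ have generating function $P_\g(D-F)$.

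Now pull $\cA$ back to a formal arc $\Spec V$, $V=\C[[t]]$, transversal to the discriminant at a general point. Call the result $\cA_V$ and its special fiber $X_0$. By \eqref{eq:product} and Lemma \ref{lem:node}, $P_{X_0}=P^\mu$, so $\h^\bullet(\g[\cA_V])$ is free and compatible with base change. The completion of $\cA_V$ at the node is $\C[[x,y]]$, with $t=xy$. Homogeneous cochains of $\g[\cB]$ extend continuously to this completion, and so restrict to $\g[\cA_V]$. In the same way, the functional dual to $x\,dy$ gives an element $\xi_1\in\cH_V^\vee$. Let $\xi_2,\dots,\xi_\mu\in\cH_V^\vee$ lift the integrals over a basis of $\h_1(X_0,\C)$. The cup product
\begin{equation}\label{eq:arc}
\h^\bullet(\g[\cB])\otimes_{\C[t]}V[\,\omega_{i,\xi_j}:j\geq2\,]\longrightarrow\h^\bullet(\g[\cA_V])
\end{equation}
is an isomorphism modulo $t$ by Theorem \ref{thm:local}, and hence is an isomorphism. Since $D-F$ has no term in $s^2$, the map $\Phi_\cB^2$ is invertible. So \eqref{eq:arc} in degree $2$ shows that $\xi_1,\dots,\xi_\mu$ are independent modulo $t$, and thus form a basis of $\cH_V^\vee$. The classes $\beta_i$ for $\cB$ and for $\cA_V$ correspond, because they agree on the generic fiber.

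Therefore \eqref{eq:arc} identifies $\Phi$ over the arc with $\Phi_\cB\otimes1$. For large $n$, it follows that $e_n$ is the coefficient of $s^n$ in $P_\g(D-F)P^{\mu-1}$. By \eqref{eq:det} and \eqref{eq:relative}, the series $P_\g\cdot(\sum_nW_ns^n-12\,DP^{\mu-1})$ is a polynomial. The zeros of $P_\g$ lie on the unit circle and have order at most $\ell$, and the proposition follows.
\end{proof}

\section{The Euler characteristic}\label{sec:euler}

\subsection{A lower bound}\label{ss:lower}

Let $\chi(q)$ be the Euler characteristic of $\h_\bullet(\g[A],\g)$, with $q$ recording the weight. The relative chain complex has subexponential growth in the weight, so this series converges absolutely for $q=e^{-\eps}$, $\eps>0$. Put $L=\ell\mu$ and
\begin{equation}\label{eq:kappa}
\kappa=\frac{\hv}{2}\cdot\frac{\int_{\fh_{\mathbb R}}|\nu|^2e^{-\|\nu\|}\,d\nu}{\int_{\fh_{\mathbb R}}e^{-\|\nu\|}\,d\nu}.
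\end{equation}
This rational number is computed in Appendix \ref{appendix}. It equals $1$ for $\fsl_2$ and $5/4$ for $\fsl_3$.

\begin{proposition}\label{prop:lower}
If $P_A-P^\mu$ is a polynomial, then
\[
\liminf_{\eps\to0}\ \eps^{L/2}\chi(e^{-\eps})\ \geq\ \frac{\Gamma(L/2+1)}{L!\;\Pi^{\mu}}\Bigl(\frac{L(L+1)}{12\kappa}\Bigr)^{L/2}.
\]
\end{proposition}

\begin{proof}
Put $s^2=e^{-\tau}$ and let $\tau\to0$. Then $P\sim\Pi^{-1}\tau^{-\ell}$. By \eqref{eq:lattice}, the sums over $W^1$ defining $P$ and $D$ are asymptotically Riemann sums, and $D/P\sim\kappa\tau^{-2}$. As series in $s^2$, both $P^\mu$ and $DP^{\mu-1}$ have nondecreasing coefficients, because $P$ has the factor $(1-s^2)^{-1}$. Put $N_k=\dim\h_{2k}(\g[A],\g)$. The Tauberian theorem \cite[XIII.5]{Fel} and Proposition \ref{prop:weight} give
\[
N_k\sim\frac{k^{L-1}}{(L-1)!\,\Pi^\mu},\qquad W_{2k}\sim\frac{12\kappa\,k^{L+1}}{(L+1)!\,\Pi^\mu}.
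\]
So the average weight $W_{2k}/N_k$ is asymptotic to $ak^2$, where $a=12\kappa/(L(L+1))$.

By hypothesis, the odd part of the relative homology is finite-dimensional. Jensen's inequality, applied in each even degree, now gives
\[
\chi(e^{-\eps})\geq\sum_kN_k\,e^{-\eps W_{2k}/N_k}-O(1).
\]
The right-hand side is asymptotic to
\[
\frac{1}{(L-1)!\,\Pi^\mu}\int_0^\infty k^{L-1}e^{-\eps ak^2}dk=\frac{\Gamma(L/2+1)}{L!\;\Pi^\mu}(\eps a)^{-L/2}.\qedhere
\]
\end{proof}

\subsection{The asymptotic value}\label{ss:integral}

Let $K\subset G$ be a maximal compact subgroup, with Haar measure of mass $1$. For $g\in K$ put
\[
\Theta(g)=\prod_{j\geq1}\det(1-q^j\Ad g)=\sum_{w\in W^1}(-1)^{|w|}q^{d_w}\tr\bigl(g,V(\lambda_w)\bigr).
\]
The second equality is the Macdonald identity, which follows from \eqref{eq:GL}. Note that $\Theta>0$. Taking the Euler characteristic of $\Lambda(\g\otimes\fm)_\g$ gives
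\begin{equation}\label{eq:integral}
\chi(q)=\int_K\frac{\Theta(g)^r}{\det(1-q\Ad g)}\,dg .
\end{equation}

\begin{proposition}\label{prop:limit}
As $\eps\to0$, the quantity $\eps^{L/2}\chi(e^{-\eps})$ tends to
\begin{itemize}
\item[(a)] $1/((\hv)^\ell v)$ for the cusp and any $\g$;
\item[(b)] $\pi/(81\sqrt3)$ for the tacnode and $\g=\fsl_3$;
\item[(c)] $\pi/(8\sqrt3)$ for the ordinary triple point and $\g=\fsl_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g=\exp(2\pi i\nu)$ with $\nu$ in the closed fundamental alcove. We have
\[
-\eps\log\Theta(g)=\sum_{m\geq1}\frac{\eps}{m(e^{m\eps}-1)}\tr\Ad g^m,
\]
which converges uniformly to $\sum_m m^{-2}\tr\Ad g^m$. Recall that $\sum_m m^{-2}\cos2\pi my=\pi^2(y^2-y+\frac16)$ for $0\leq y\leq1$, that $\sum_{\alpha>0}(\alpha,\nu)^2=\hv|\nu|^2$, and that $|\rho|^2=\hv\dim\g/12$. So the limit is
\[
\pi^2\Bigl(\frac{\dim\g}6-4(\rho,\nu)+2\hv|\nu|^2\Bigr)=2\pi^2\hv\Bigl|\nu-\frac{\rho}{\hv}\Bigr|^2 .
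\]
Thus $\Theta$ is exponentially small in $1/\eps$ outside any neighborhood of the conjugacy class of the regular element $g_0=\exp(2\pi i\rho/\hv)$.

The denominator in \eqref{eq:integral} is everywhere at least $(1-q)^{\dim\g}$, and it equals $(1-q)^\ell\prod_\alpha(1-qe^{2\pi i(\alpha,\nu)})$. At $q=1$ and $g=g_0$, the product over the roots is
\[
\prod_{\alpha>0}4\sin^2\bigl(\pi(\alpha,\rho)/\hv\bigr)=(\hv)^\ell v
\]
by \cite[\S13.8]{Kac}. Orthogonality of characters gives $\int_K\Theta=1$, and so $\int_K\Theta^r\geq1$. It follows that
\[
\chi(e^{-\eps})\sim\frac1{(\hv\eps)^\ell v}\int_K\Theta^r .
\]
This proves (a). By orthogonality and \eqref{eq:lattice},
\[
\int_K\Theta^2=\sum_wq^{2d_w}\sim v^{-1/2}\Bigl(\frac{\pi}{\hv\eps}\Bigr)^{\ell/2},
\]
and (b) follows because $\hv=v=3$ for $\fsl_3$.

For $\fsl_2$ we have $\hv=v=2$. Let $1$ and $e^{\pm i\phi}$ be the eigenvalues of $\Ad g$. The measure is $\pi^{-1}\sin^2(\phi/2)\,d\phi$ on $[0,2\pi]$, and Poisson summation gives
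\[
\Theta\sin\frac\phi2=\sum_{n\geq0}(-1)^nq^{n(n+1)/2}\sin\bigl(n+\tfrac12\bigr)\phi=e^{\eps/8}\sqrt{\frac{\pi}{2\eps}}\;\sum_{m\in\Z}(-1)^me^{-(\phi-\pi-2\pi m)^2/2\eps}.
\]
Hence $\int_K\Theta^3\sim\pi/(2\sqrt3\,\eps)$, which proves (c).
\end{proof}

\begin{theorem}\label{thm:jump}
The series $P_A-P^\mu$ has infinitely many nonzero coefficients in each of the following cases: the cusp with $\g\neq\fsl_2,\fsl_3$; the tacnode with $\g=\fsl_3$; the ordinary triple point with $\g=\fsl_2$.
\end{theorem}

\begin{proof}
It suffices to show that the bound in Proposition \ref{prop:lower} exceeds the limit in Proposition \ref{prop:limit}. For the triple point we have $L=4$ and $\Pi=\kappa=1$. For the tacnode we have $L=6$, $\Pi=2$ and $\kappa=5/4$. The two comparisons are
\[
\frac{25}{108}=0.2314\ldots>0.2267\ldots=\frac{\pi}{8\sqrt3},\qquad\frac{343}{15000}=0.02286\ldots>0.02239\ldots=\frac{\pi}{81\sqrt3}.
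\]
For the cusp, the ratio of the bound to the limit is
\begin{equation}\label{eq:Z}
Z(\g)=\frac{v\,\ell!}{(2\ell)!\;\Pi^2}\Bigl(\frac{\ell(2\ell+1)\hv}{6\kappa}\Bigr)^{\ell}.
\end{equation}
By Proposition \ref{prop:Z}, $Z(\g)>1$ unless $\g$ is $\fsl_2$ or $\fsl_3$.
\end{proof}

For $\fsl_2$ and $\fsl_3$ one has $Z(\g)=1$ exactly. For $\fsl_2$ this is consistent with Proposition \ref{prop:double}. For $\fsl_3$ it is the reason why the method does not decide the cusp.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:adjacent}
A reduced complete intersection curve singularity that is not a double point deforms to an ordinary triple point.
\end{lemma}

\begin{proof}
Let the embedding dimension be $e$, so that the $e-1$ equations have no linear terms. If $e>3$, adding a small multiple of a coordinate to one equation lowers $e$ by one. If $e=3$, some nontrivial combination of the two equations has a quadratic part of rank at most $2$, which is therefore divisible by a linear form $z$. Take this combination as the second equation, and add a small multiple of $z$ to the first. The first equation now expresses $z$ as a series of order at least $2$ in the other coordinates $x,y$. The second then has order at least $3$ in $x,y$. So in all cases we reach a plane singularity of multiplicity at least $3$. Adding a small general cubic form gives an ordinary triple point.
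\end{proof}

The ordinary triple point deforms to the tacnode, and a double point deforms to every double point with smaller Milnor number. So every singularity in question other than the node deforms to the cusp, and every one other than the node and the cusp deforms to the tacnode.

Compactify $X$ by adding smooth points. Since $X$ is a local complete intersection, the resulting pointed curve has an algebraic versal deformation with smooth base. This base maps smoothly to the product of the versal bases of the singular points; see \cite{Ser}. Removing the marked points gives a family of connected affine curves to which Section \ref{ss:families} applies. The number $b$ is constant in this family, since it equals $2p_a-1$ plus the number of marked points, where $p_a$ is the arithmetic genus \cite{BG}. The generic fiber is smooth, so \eqref{eq:excess} and Theorem \ref{thm:teleman} give
\[
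P_X-P^{\,b}=(1+s)Q(s),\qquad Q\geq0 .
\]
This is the first assertion. The cases of equality follow from \eqref{eq:product}, Lemma \ref{lem:node} and Proposition \ref{prop:double}.

In each asserted case of inequality, some singular point of $X$ deforms to the graded singularity $A'$ attached to $\g$ in Theorem \ref{thm:jump}. By openness of versality, there are fibers $X'$ arbitrarily close to $X$ whose only singular point is of this type. Semicontinuity and \eqref{eq:product} give
\[
P_X-P^{\,b}\ \geq\ P_{X'}-P^{\,b}\ =\ P^{\,b-\mu}(P_{A'}-P^\mu),
\]
where $\mu$ is the Milnor number of $A'$. By Theorem \ref{thm:jump}, $Q$ has infinitely many nonzero coefficients. Hence $(1+s)Q$, and with it $P_X$, has infinitely many nonzero coefficients of odd degree.\qed

\appendix

\section{An inequality for root systems}\label{appendix}

\subsection{The constant \texorpdfstring{$\kappa$}{kappa}}

Write $2\rho=\sum_ic_i\alpha_i$, and let $\varpi_i^\vee$ be the fundamental coweights. On the dominant chamber, $\|\sum_i u_i\varpi_i^\vee\|=\sum_ic_iu_i$. So in \eqref{eq:kappa} the $u_i$ are independent exponential variables with means $1/c_i$, and
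\begin{equation}\label{eq:kappasum}
\kappa=\hv\sum_{i\leq j}\frac{(\varpi^\vee_i,\varpi_j^\vee)}{c_ic_j}.
\end{equation}
For the classical types we use the identity
\begin{equation}\label{eq:harmonic}
\sum_{0<j,k<N,\ j+k\geq N}\frac1{jk}=\sum_{0<k<N}\frac1{k^2}.
\end{equation}
It follows by induction on $N$, because $\sum_{j+k=N}1/(jk)=(2/N)\sum_{0<k<N}1/k$.

In type $A_\ell$, put $N=\ell+1$. Then $c_i=i(N-i)$ and $(\varpi_i^\vee,\varpi_j^\vee)=i(N-j)/N$ for $i\leq j$. So \eqref{eq:kappasum} and \eqref{eq:harmonic} give $\kappa=\sum_{k=1}^{\ell}k^{-2}$.

In types $B_\ell$, $C_\ell$, $D_\ell$, put $N=2\ell,\ 2\ell+1,\ 2\ell-1$ and $\sigma=1,2,1$ respectively. In the standard coordinates, the integrands in \eqref{eq:kappa} are invariant under all signed permutations. On the cone $\nu_1\geq\dots\geq\nu_\ell\geq0$ we have $|\nu|^2=\sigma\sum\nu_i^2$ and $\|\nu\|=\sum(N+1-2i)\nu_i$. The gaps $\nu_i-\nu_{i+1}$, with $\nu_{\ell+1}=0$, are thus independent exponential variables with means $1/(i(N-i))$. Hence
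\[
\kappa=\frac{\sigma\hv}{N}\,T,\qquad T=\sum_{1\leq i\leq j\leq\ell}\frac1{N-i}\Bigl(\frac1j+\frac1{N-j}\Bigr).
\]
The sum $T$ consists of the terms of the left side of \eqref{eq:harmonic} with $j\leq k$, together with some additional terms having $j=\ell$ in types $B$ and $D$. This gives
\[
T=\sum_{0<k<N}\frac{(-1)^{k-1}}{k^2}+
\begin{cases}
\frac1\ell\sum_{k=\ell}^{2\ell-1}\frac1k&\text{in type }B_\ell,\\[2pt]
0&\text{in type }C_\ell,\\[2pt]
\bigl(\frac1\ell+\frac1{\ell-1}\bigr)\sum_{k=\ell-1}^{2\ell-2}\frac1k&\text{in type }D_\ell.
\end{cases}
\]

\subsection{The inequality}

\begin{proposition}\label{prop:Z}
The number $Z(\g)$ of \eqref{eq:Z} equals $1$ in types $A_1$ and $A_2$, and exceeds $1$ in all other types.
\end{proposition}

\begin{proof}
In types $A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ we have $v=\ell+1$, $4$, $2^\ell$, $4$, $3$, $2$, $1$, $4$, $3$. Table \ref{table:Z} lists the rational numbers $\kappa$ and $Z$ for the exceptional types and for small ranks. They are evaluated from the formulas above and the plates of \cite{Bou}, and the decimals are rounded. The two smallest values of $Z$ above $1$ are $Z(A_3)=1728/1715$ and $Z(C_2)=1600/1587$.

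\begin{table}[htb]
\begin{tabular}{lll|lll|lll}
type & $\kappa$ & $Z$ & type & $\kappa$ & $Z$ & type & $\kappa$ & $Z$\\ \hline
$A_1$ & $1$ & $1$ & $C_2$ & $0.9583$ & $1.008$ & $D_8$ & $0.9658$ & $1.170$\\
$A_2$ & $5/4$ & $1$ & $C_3$ & $0.9267$ & $1.022$ & $E_6$ & $0.8486$ & $1.147$\\
$A_3$ & $1.3611$ & $1.008$ & $C_4$ & $0.9062$ & $1.037$ & $E_7$ & $0.6527$ & $1.203$\\
$A_4$ & $1.4236$ & $1.019$ & $C_5$ & $0.8923$ & $1.054$ & $E_8$ & $0.4435$ & $1.265$\\
$A_5$ & $1.4636$ & $1.033$ & $D_4$ & $1.1700$ & $1.054$ & $F_4$ & $0.5970$ & $1.075$\\
$B_3$ & $0.9164$ & $1.032$ & $D_5$ & $1.0788$ & $1.088$ & $G_2$ & $0.6622$ & $1.013$\\
$B_4$ & $0.8935$ & $1.054$ & $D_6$ & $1.0255$ & $1.118$ & & &\\
$B_5$ & $0.8794$ & $1.076$ & $D_7$ & $0.9905$ & $1.145$ & & &\\ \hline
\end{tabular}
\smallskip
\caption{}\label{table:Z}
\end{table}

It remains to treat types $A$, $B$, $C$ with $\ell\geq6$ and type $D$ with $\ell\geq9$. Put $c=\log(e^3/2\pi^2)>0.0173$. We show that $\log Z\geq c\ell-0.085$, which is positive for $\ell\geq6$. We use the bounds $\log(1+x)\geq2x/(2+x)\geq x-x^2/2$ for $x\geq0$.

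\emph{Type $A$.} For $k\geq2$ we have $k^{-2}>1/((k-0.4)(k+0.6))$. Therefore
\[
\kappa<\frac{\pi^2}{6}-\frac1{\ell+0.6}<\frac{\pi^2}6\cdot\frac{\ell}{\ell+0.6}.
\]
Here $\Pi=\ell!$, and Stirling's formula gives $(2\ell)!\,\ell!\leq2\sqrt2\,\pi\ell\,(4\ell^3/e^3)^\ell e^{1/(8\ell)}$. Hence
\[
\log Z\geq c\ell+\ell\log\Bigl(1+\frac1{2\ell}\Bigr)+(\ell+1)\log\Bigl(1+\frac1\ell\Bigr)+\ell\log\Bigl(1+\frac{0.6}\ell\Bigr)-\log(2\sqrt2\,\pi)-\frac1{8\ell}.
\]
This is at least $c\ell+2.1-2.185+\frac1{2\ell+1}-\frac{0.43}{\ell}\geq c\ell-0.085$.

\emph{Types $B$, $C$, $D$.} We have $\Pi=(2\ell)!/(2^\ell\ell!)$ in types $B$ and $C$, and $\frac{\ell-1}{2\ell-1}$ times this in type $D$. Stirling's formula gives $\ell!/(2\ell)!\geq2^{-1/2}(e/(4\ell))^\ell$. Hence
\[
\log Z\geq c\ell+\log u+\ell\log\frac{(2\ell+1)N}{4\ell^2}-\ell\log\frac{12T}{\pi^2},
\]
where $u=2^{1/2}$, $2^{-3/2}$, $2^{1/2}\bigl(\frac{2\ell-1}{\ell-1}\bigr)^2$ in types $B$, $C$, $D$ respectively.

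In type $C$ we have $T<\pi^2/12$, and so $\log Z\geq c\ell-1.040+1-\frac1{4\ell}$.

In type $B$ we have $T\leq\frac{\pi^2}{12}+\frac1{4\ell^2}+\frac1\ell\bigl(\log2+\frac1{4\ell-2}\bigr)$. For $\ell\geq6$ this gives
\[
\frac{12T}{\pi^2}\leq1+\frac{0.843}\ell+\frac{0.64}{\ell^2}\leq\exp\Bigl(\frac{0.843}\ell+\frac{0.29}{\ell^2}\Bigr),
\]
and so $\log Z\geq c\ell+0.346+0.5-0.843-0.415/\ell$.

In type $D$ we have $T\leq\frac{\pi^2}{12}+\frac{2\ell-1}{\ell(\ell-1)}\bigl(\log2+\frac3{4\ell-6}\bigr)$. For $\ell\geq9$ this gives
\[
\frac{12T}{\pi^2}\leq1+\frac{1.686}\ell+\frac{3.3}{\ell^2}\leq\exp\Bigl(\frac{1.686}\ell+\frac{1.9}{\ell^2}\Bigr).
\]
Also $\log u\geq1.732+1/\ell$ and $\ell\log(1-1/(4\ell^2))\geq-0.26/\ell$. So $\log Z\geq c\ell+0.046-1.16/\ell$.

In the stated ranges, each of these three bounds is at least $c\ell-0.085$.
\end{proof}

\end{document}
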